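\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Abelian subgroups via directed cycles]{Abelian subgroups of two-dimensional Artin groups via directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Martin--Przytycki classification of the subgroups $\Z^2$ of two-dimensional Artin groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite set $S$, with a number $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ assigned to each pair of distinct $s,t\in S$. These data define the \emph{Artin group}
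$$A_S=\langle S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ whenever } m_{st}<\infty\rangle.$$
Throughout, $A_S$ is \emph{two-dimensional}, meaning that $\frac1{m_{st}}+\frac1{m_{tr}}+\frac1{m_{sr}}\leq 1$ for all distinct $s,t,r\in S$. We write $A_T$ for the subgroup generated by $T\subset S$.

Charney and Davis \cite{CD} constructed an action of $A_S$ on a $\mathrm{CAT}(0)$ complex~$\Phi$, the \emph{modified Deligne complex} (see Section~\ref{sec:complex}). Martin and Przytycki \cite{MP} used it to classify the abelian subgroups of $A_S$ in two steps. The first is a quick application of the Flat Torus Theorem.

\begin{theoremalph}[\cite{MP}]
\label{thm:tri}
If $H\subset A_S$ is virtually $\Z^2$, then $H$ fixes a vertex of $\Phi$, preserves a standard tree, or acts properly on a Euclidean plane isometrically embedded in $\Phi$.
\end{theoremalph}

The second step is their main theorem, and the purpose of this article is to give a simpler proof of it. In its statement, each occurrence of $s^\bullet$ stands for an arbitrary power $s^k$ with $k\neq0$. For a set of words $\mathcal L$, we write $\mathcal L^*$ for the set of concatenations of one or more words of $\mathcal L$.

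\begin{theoremalph}[\cite{MP}]
\label{thm:main}
Let $H\cong\Z^2$ be a subgroup of $A_S$ acting properly on a Euclidean plane isometrically embedded in $\Phi$. Then a conjugate of $H$ lies in one of the following groups, where $s,t,r\in S$ and $M=(m_{st},m_{tr},m_{sr})$.
\begin{enumerate}[(a)]
\item $\langle w,w'\rangle$ with $w\in A_T$ and $w'\in A_{T'}$, where $T,T'\subset S$ are disjoint and $m_{tt'}=2$ for all $t\in T,t'\in T'$.
\item $\langle strstr,w\rangle$ with $M=(3,3,3)$ and $w\in(t^\bullet str)^*$.
\item $\langle strt,w\rangle$ with $M=(4,4,2)$ and $w\in(r^\bullet t^{-1}s^\bullet t)^*$.
\item $\langle stsrtr,w\rangle$ with $M=(4,4,2)$ and $w\in(t^\bullet str)^*$.
\item $\langle ststsrtstr,w\rangle$ with $M=(6,3,2)$ and $w\in(t^\bullet ststr)^*$.
\item $\langle tststr,w\rangle$ with $M=(6,3,2)$ and $w\in(s^\bullet tstrt^{-1})^*$.
\end{enumerate}
\end{theoremalph}

As in \cite{MP}, we tile the plane by regular polygons whose sides are labelled by powers of generators. The task is then to determine the exponents. In \cite[\S5]{MP} this is done by analysing \emph{polarisations}, with a separate case analysis and propagation lemma for each of the three values of $M$, followed by an argument for the exponents other than $\pm1$. We replace all of this by Proposition~\ref{prop:key}, whose proof has no cases. We direct the edges so that the quotient torus has no sink. It then has a directed cycle, and a single such cycle determines the exponents on all edges outside one parallel class. We also replace the induction on van Kampen diagrams in the girth lemma \cite[Lem~3.1]{MP} by an argument with ideal polygons. Beyond the basic properties of $\Phi$, our proof of Theorem~\ref{thm:main} uses only plane geometry.

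The tiling, the idea of directing its edges, and the absence of sinks (proved differently, for the directions given by the signs of the exponents) come from \cite[\S4]{MP}. Huang and Osajda \cite{HO} used oriented walls in their study of quasiflats, and Vaskou \cite{V} used polarisations to study the planes with $M=(3,3,3)$ further. The conclusion of Proposition~\ref{prop:key} resembles the classification of biclosed sets of affine roots due to Barkley and Speyer, and independently Dyer \cite{BS}. Our count of corners is an instance of the combinatorial Poincar\'e index theorem \cite{G}. We do not rely on any of these results.

\smallskip

\noindent\textbf{Organisation of the article.} Section~\ref{sec:complex} recalls $\Phi$ and, for completeness, proves Theorem~\ref{thm:tri}. Section~\ref{sec:girth} contains the girth lemma. We find the directed cycle in Section~\ref{sec:walls}, and read off the words of Theorem~\ref{thm:main} in Section~\ref{sec:class}.

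\section{Modified Deligne complex}
\label{sec:complex}

We abbreviate $A_{\{s\}}$ and $A_{\{s,t\}}$ to $A_s$ and $A_{st}$. By van der Lek \cite[Thm~4.13]{L}, each $A_T$ is the Artin group defined by $T$ and the numbers $m_{st}$ with $s,t\in T$.

The vertices of $\Phi$ are the elements $g\in A_S$, the cosets $gA_s$, and the cosets $gA_{st}$ with $m_{st}<\infty$. Its simplices are the chains under inclusion, and $A_S$ acts by left multiplication. Each triangle $g\in gA_s\subset gA_{st}$ is Euclidean, with a right angle at~$gA_s$, angle $\frac{\pi}{2m_{st}}$ at $gA_{st}$, and side of length $1$ between $g$ and $gA_s$. With this metric $\Phi$ is a complete $\mathrm{CAT}(0)$ space \cite[Prop~4.4.5]{CD}. A \emph{standard tree} is the set of points fixed by an element $gsg^{-1}$ with $s\in S$.

The rest of this section is not needed for Theorem~\ref{thm:main}. It follows the scheme of \cite[\S2]{MP} and uses three known facts.
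\begin{enumerate}[(1)]
\item Each element of $A_S$ acts on $\Phi$ as a semisimple isometry \cite{B}.
\item The fixed set of a nontrivial element of $A_S$ is empty, a vertex, or a standard tree \cite[Lem~8]{C}.
\item A virtually $\Z^n$ group acting properly by semisimple isometries on a complete $\mathrm{CAT}(0)$ space preserves an isometrically embedded Euclidean $n$-space \cite[Cor~II.7.2]{BH}.
\end{enumerate}
As in \cite{BH}, an action is \emph{proper} if each point has a neighbourhood $U$ with $gU\cap U\neq\emptyset$ for only finitely many $g$.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Choose $\Gamma\cong\Z^2$ normal and of finite index in $H$, and let $E$ be the set of elements of $\Gamma$ that fix a point. Finitely many commuting isometries of a complete $\mathrm{CAT}(0)$ space, each with a fixed point, have a common one. Thus $E$ is a normal subgroup of $H$, and its fixed set $Y$ is a nonempty $H$-invariant convex subcomplex.

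The stabiliser of an edge is trivial or conjugate to some $A_s$, so it has at most one element of exponent sum $1$. Hence standard trees sharing an edge coincide. If $E$ is nontrivial, then (2) implies that $Y$ is a vertex or a standard tree. If $E$ is trivial, then $H$ has finite point stabilisers. Since the orbits in $\Phi$ are discrete, $H$ then acts properly, and (1) and (3) provide the plane.
\end{proof}

\section{Girth lemma}
\label{sec:girth}

Appel and Schupp \cite{AS} showed that a relation in $A_{st}$ has at least $2m_{st}$ syllables. The following description of the equality case is \cite[Lem~3.1]{MP}; compare also the study of shortest cycles in links in \cite{C}. We deduce it from the classical action of the Hecke group on a tessellation by ideal polygons.

\begin{lem}
\label{lem:girth}
Let $m=m_{st}<\infty$, and suppose that $s^{k_1}t^{k_2}\cdots s^{k_{2m-1}}t^{k_{2m}}=1$ with all $k_i\neq0$. Then $k_{i+m}=-k_i$ for $1\leq i\leq m$. If $m\geq3$, then some cyclic shift of $(k_1,\ldots,k_{2m})$ has the form
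$$(k,\underbrace{1,\ldots,1}_{m-1},-k,\underbrace{-1,\ldots,-1}_{m-1}).$$
\end{lem}

\begin{proof}
For $m=2$ this is clear, since $A_{st}=\Z^2$. Let $m\geq3$. Mapping $s$ and $t$ to $1\in\Z$ shows that $\sum k_i=0$.

Tessellate the hyperbolic plane by repeatedly reflecting a regular ideal $m$-gon $P$ in its sides. Let $X$ be the graph formed by the ideal vertices and the sides of the tiles. The edges at a vertex form a bi-infinite fan, which we number by consecutive integers, anticlockwise. For edges $f,f'$ at this vertex, let $\angle(f,f')$ be the number of~$f'$ minus the number of $f$. Orientation preserving symmetries preserve $\angle$.

An embedded cycle in $X$ bounds an ideal polygon that is a union of tiles. Hence the values of $\angle$ on its pairs of consecutive edges all have the same sign. The cycle passes through all vertices of these tiles, so its length is at least $m$. If the length is~$m$, then there is just one tile, and the values of $\angle$ are all $1$ or all $-1$.

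Let $e=pq$ be a side of $P$. Let $\alpha$ be the rotation of $P$ with $\alpha(q)=p$, and let $\iota$ be the half-turn of the tessellation exchanging $p$ and $q$. Let $s$ act as $\alpha\iota$ and $t$ as $\iota\alpha$. The word $sts\cdots$ of length $m$ acts as $\alpha^m\iota^m=\iota^m$. Conjugating by $\iota$, we see that so does $tst\cdots$. Thus we obtain an action of $A_{st}$. The element $s$ fixes $p$ and sends $e$ to the other side of $P$ at $p$. So for a suitable orientation of the plane we have $\angle(e,s^ke)=k$ at $p$ for all $k$. Applying $\iota$, we get that $t$ fixes $q$ and $\angle(e,t^ke)=k$ at $q$.

Let $g_i$ be the product of the first $i$ syllables of our word, with $i$ taken modulo~$2m$. Put $p_i=g_ip$ for odd $i$ and $p_i=g_iq$ for even $i$. The edge $e_i=g_ie$ joins $p_i$ to $p_{i+1}$, and $\angle(e_{i-1},e_i)=k_i\neq0$. Thus $e_1\cdots e_{2m}$ is a closed path without backtracking. It is not embedded, because $\sum k_i=0$. So it splits at a repeated vertex into two closed paths. Each of them contains an embedded cycle, hence each has length exactly $m$ and bounds a tile.

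After a cyclic shift, these paths are $e_1\cdots e_m$ and $e_{m+1}\cdots e_{2m}$. Then there are $\varepsilon,\delta\in\{1,-1\}$ with
$$k_2=\cdots=k_m=\angle(e_m,e_1)=\varepsilon,\qquad k_{m+2}=\cdots=k_{2m}=\angle(e_{2m},e_{m+1})=\delta.$$
In the fan at $p_1=p_{m+1}$ we compute
$$k_1+k_{m+1}=\angle(e_{2m},e_1)+\angle(e_m,e_{m+1})=\angle(e_m,e_1)+\angle(e_{2m},e_{m+1})=\varepsilon+\delta.$$
Therefore $0=\sum k_i=m(\varepsilon+\delta)$, which gives $\delta=-\varepsilon$ and $k_{m+1}=-k_1$. Shifting by $m$ if necessary, we have $\varepsilon=1$.
\end{proof}

\section{Walls}
\label{sec:walls}

From now on, $H\cong\Z^2$ is as in Theorem~\ref{thm:main} and $F\subset\Phi$ is its plane. By invariance of domain, $F$ contains each triangle whose interior it meets, and so $F$ is a subcomplex. The $4m_{st}$ triangles of $F$ around a vertex $gA_{st}$ form a regular $2m_{st}$-gon, which we call a \emph{polygon of type $\{s,t\}$}. The polygons tile $F$ edge to edge. The words \emph{vertex} and \emph{edge} will now refer to this tiling.

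\begin{defin}
The vertices of $F$ are elements of $A_S$. An oriented edge with midpoint $gA_s$ leads from some $g$ to $gs^k$, where $k\neq0$. It has \emph{type}~$s$, \emph{exponent} $k$, and \emph{label} $s^k$. Its perpendicular bisector in $F$ is its \emph{wall}.
\end{defin}

The edges at a vertex have distinct types, and the types alternate around each polygon. The labels along a path from $g$ to $g'$ multiply to $g^{-1}g'$. In particular, Lemma~\ref{lem:girth} applies to the boundary of each polygon. A wall passes through each polygon that it meets by bisecting two opposite sides. Consequently,
\begin{equation}
\tag{$*$}
\text{all edges crossing a given wall in a given direction have the same exponent.}
\end{equation}
We call the wall \emph{short} if this exponent is $\pm1$, and \emph{long} otherwise.

The next observation is \cite[Lem~4.2 and~4.3]{MP}.

\begin{lem}
\label{lem:tiling}
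Either $F$ is a square grid, or all its vertices are trivalent. In the latter case there are just three edge types $s,t,r$, which can be named so that $M=(m_{st},m_{tr},m_{sr})$ is $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. Moreover, the reflection in each wall then preserves the tiling and the types.
\end{lem}

\begin{proof}
The angles of the polygons lie in $[\frac\pi2,\pi)$, so each vertex is trivalent or is surrounded by four squares. Suppose that $g$ is trivalent, with edges of types $s,t,r$. Summing the angles at $g$ gives $\frac1{m_{st}}+\frac1{m_{tr}}+\frac1{m_{sr}}=1$, whose solutions are the ones listed. At most one polygon at $g$ is a square, so each neighbour $g'$ of $g$ is trivalent, and hence so are all vertices.

The reflection in the wall of $gg'$ preserves the two polygons containing $gg'$ and the types of their sides. So it maps the edges at $g$ to the edges at $g'$, respecting types. In other words, adjacent triangles of the dual tiling are mirror images of each other, types included. Thus the dual tiling is generated by the reflections in the sides of any one of its triangles, and the remaining assertions follow.
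\end{proof}

Let $L$ be the group of translations of $F$ that preserve the tiling and the labels. Note that replacing $F,H$ by $g^{-1}F,g^{-1}Hg$ turns any chosen vertex $g$ into $1$.

\begin{lem}
\label{lem:L}
The group $H$ acts on $F$ as a rank $2$ subgroup of $L$. If $1\in F$, then $\tau\mapsto\tau(1)$ is a homomorphism $L\to A_S$ whose image contains $H$.
\end{lem}

\begin{proof}
Being torsion-free, $H$ acts freely on $F$, hence by translations and glide reflections. The squares of its elements form a lattice of translations. An isometry commuting with such a lattice is a translation. Since $H$ preserves labels, this proves the first assertion. For the second, applying $\tau\in L$ to a path from $1$ to a vertex $g$ shows that $\tau(g)=\tau(1)g$.
\end{proof}

We now come to the main point.

\begin{prop}
\label{prop:key}
Suppose that the vertices of $F$ are trivalent. Then there is a vector $v\neq0$, perpendicular to some edge, such that every oriented edge making an acute angle with $v$ has exponent $1$.
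\end{prop}

\begin{proof}
We \emph{direct} each wall, that is, we choose a direction of crossing it. This directs all the edges. A short wall is directed so that its edges have exponent $1$. For long walls we disregard the exponents. The $H$-orbit of a long wall is a bi-infinite sequence of parallel lines, and we direct these lines \emph{alternately}. All these choices are invariant under the lattice $H'=\{h^2: h\in H\}$.

\smallskip
\noindent\textbf{Step 1.} \emph{Every vertex has an outgoing edge.}
\smallskip

Call a corner of a polygon \emph{extremal} if its two sides are both incoming or both outgoing. Go around a $2m$-gon, and mark each side with $+$ or $-$ according to whether it is directed forwards or backwards. Opposite sides receive opposite signs. Up to a cyclic shift, the resulting sequence is
$$(\pm,+,\ldots,+,\mp,-,\ldots,-).$$
This is automatic for $m=2$, and follows from Lemma~\ref{lem:girth} for $m\geq3$. So each polygon has exactly two extremal corners.

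Let $n$ be the number of vertices of the torus $F/H'$. It has $\frac{3n}2$ edges and Euler characteristic $0$, hence $\frac n2$ polygons and $n$ extremal corners. Among the three edges at any vertex, two are incoming or two are outgoing. So each vertex has at least one extremal corner, and therefore exactly one. A vertex with no outgoing edge would have three.

\smallskip
\noindent\textbf{Step 2.} \emph{Construction of $v$.}
\smallskip

By Step 1, the finite $1$-skeleton of $F/H'$ contains a directed cycle. Lift it to a directed path in $F$ from $g$ to $hg$, where $h\in H'$. A directed path that has crossed a wall can never cross it back, so $h$ translates by a vector $v\neq0$. The $\langle h\rangle$-translates of our path form a bi-infinite directed path, at bounded distance from a line parallel to $v$. It crosses every wall not parallel to $v$. Hence each such wall is directed towards the side to which $v$ points.

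In particular, none of these walls is long, since each long wall is parallel to an oppositely directed one. Thus every oriented edge making an acute angle with $v$ has exponent $1$. Finally, if $v$ is not perpendicular to any edge, rotate it until the first moment that it is. No new acute angles appear.
\end{proof}

\section{Classification}
\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:L}, it suffices to find the image of $L$ in $A_S$ for a convenient choice of the vertex $1$.

Suppose first that $F$ is a square grid. Let $T$ and $T'$ consist of the types of its horizontal and vertical edges, respectively. By $(*)$, the label of an edge oriented to the right depends only on its column, and the label of an edge oriented upwards only on its row. Each column meets each row in a square, so $t\neq t'$ and $m_{tt'}=2$ for all $t\in T,t'\in T'$. Furthermore, the horizontal and vertical components of an element of $L$ lie in $L$. Thus $L$ is generated by a horizontal and a vertical translation. Their images lie in $A_T$ and $A_{T'}$, which gives (a).

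Otherwise, let $s,t,r$ be as in Lemma~\ref{lem:tiling}, let $m=m_{st}$, and let $v$ be as in Proposition~\ref{prop:key}. We draw $v$ pointing to the right, and measure directions in degrees, anticlockwise from $v$. An oriented edge of type $x$ has label $x$ if its horizontal component is positive, $x^{-1}$ if it is negative, and $x^\bullet$ if it is zero. The directions of the edges along a path are given by the following rule.
\begin{quote}
Between edges of distinct types $x,y$, a path turns by $180/m_{xy}$. Along types $x,y,x$ it follows one polygon, so the two turns are to the same side. Along three distinct types they are to opposite sides.
\end{quote}

Since $m_{tr}$ and $m_{sr}$ divide $m$, all edge directions differ by multiples of $180/m$. Some edge is vertical, so a polygon $\sigma$ of type $\{s,t\}$ has a vertical leftmost side $e$. We choose the lower endpoint of $e$ to be $1$. The type of $e$ is $s$ or $t$, and for $m=3$ we can assume by symmetry that it is $t$. This leaves five cases.

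In each case, the table below specifies two paths $\zeta,\omega$ from $1$ by their types. Both start along $\partial\sigma$: the path $\zeta$ anticlockwise, in direction $180/m-90$, and the path $\omega$ clockwise, in direction $90$. The rule gives the remaining directions, and hence the labels. The directions of the edges of type $r$ are underlined.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc|clll}
 & $M$ & $e$ & & types & directions & label\\
\hline
(b) & $(3,3,3)$ & $t$ & $\zeta$ & $strstr$ & $-30,30,\underline{-30},30,-30,\underline{30}$ & $strstr$\\
 & & & $\omega$ & $tstr$ & $90,30,-30,\underline{30}$ & $t^\bullet str$\\
\hline
(c) & $(4,4,2)$ & $s$ & $\zeta$ & $tstr$ & $-45,0,45,\underline{0}$ & $tstr$\\
 & & & $\omega$ & $strt$ & $90,45,\underline{90},135$ & $s^\bullet tr^\bullet t^{-1}$\\
\hline
(d) & $(4,4,2)$ & $t$ & $\zeta$ & $stsrtr$ & $-45,0,45,\underline{-45},0,\underline{45}$ & $stsrtr$\\
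 & & & $\omega$ & $tstr$ & $90,45,0,\underline{45}$ & $t^\bullet str$\\
\hline
(e) & $(6,3,2)$ & $t$ & $\zeta$ & $ststsrtstr$ & $-60,-30,0,30,60,\underline{-30},30,0,-30,\underline{30}$ & $ststsrtstr$\\
 & & & $\omega$ & $tststr$ & $90,60,30,0,-30,\underline{30}$ & $t^\bullet ststr$\\
\hline
(f) & $(6,3,2)$ & $s$ & $\zeta$ & $tststr$ & $-60,-30,0,30,60,\underline{0}$ & $tststr$\\
 & & & $\omega$ & $ststrt$ & $90,60,30,0,\underline{60},120$ & $s^\bullet tstrt^{-1}$\\
\hline
\end{tabular}
\end{center}
\smallskip

For $\gamma\in\{\zeta,\omega\}$, let $\tau_\gamma$ be the result of reflecting successively in the walls crossed by $\gamma$. It preserves the tiling and the types, and sends $1$ to the endpoint of $\gamma$. Since $\gamma$ has even length, the linear part of $\tau_\gamma$ is the rotation by twice the alternating sum of the directions. This sum is $\pm180$ in the first row and $0$ in all the others. So $\tau_\zeta$ and $\tau_\omega$ are translations.

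\smallskip
\noindent\textbf{Claim.} \emph{We have $L=\langle\tau_\zeta,\tau_\omega^n\rangle$ for some $n\geq1$.}
\smallskip

Each vertex $g$ lies in a unique polygon of type $\{s,t\}$; let $c(g)$ be its centre. When $g$ moves along an edge of type $s$ or $t$, the point $c(g)$ does not change. When $g$ moves along an edge of type $r$, the point $c(g)$ is reflected in the wall of that edge. It thus moves in the direction of the edge, by a distance independent of $g$. Call these displacement vectors \emph{steps}. The vector of a type preserving translation $\tau$ is $c(\tau(1))-c(1)$, which is the sum of the steps along any path from $1$ to $\tau(1)$.

The group generated by the reflections in walls is transitive on vertices, hence on steps. The reflection in the wall of an edge of direction $\beta$ changes a direction $\theta$ by $180+2(\beta-\theta)$. Therefore the directions of steps differ by multiples of $60$ if $m\in\{3,6\}$, and of $90$ if $m=4$. So the steps are shortest vectors of a hexagonal or square lattice $\Lambda$, and $L\subset\Lambda$.

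Now look at the underlined entries. In (c) and (f) the translations $\tau_\zeta,\tau_\omega$ are consecutive shortest vectors of $\Lambda$. In (b), (d) and (e) the same holds for $\tau_\zeta\tau_\omega^{-1},\tau_\omega$. In all cases $\tau_\zeta,\tau_\omega$ is a basis of $\Lambda$, and $\tau_\zeta$ is horizontal. The translation $\tau_\zeta$ preserves the exponents of non-vertical edges, since these depend only on the direction. It preserves each horizontal wall, so by $(*)$ it also preserves the exponents of vertical edges. Thus $\tau_\zeta\in L$. Since $L$ has rank $2$, the Claim follows.

\smallskip

By the Claim and Lemma~\ref{lem:L}, we have $H\subset\langle z,w\rangle$, where $z=\tau_\zeta(1)$ is the label of~$\zeta$, and $w=\tau_\omega^n(1)$ is the product of the labels of $\omega,\tau_\omega(\omega),\ldots,\tau_\omega^{n-1}(\omega)$. Each of these $n$ paths has the same types and directions as $\omega$, so its label has the form given in the table. In cases (b), (d), (e) and (f) this is the assertion of the theorem. In case~(c) we have $z=tstr$ and $w\in(s^\bullet tr^\bullet t^{-1})^*$, and we conjugate by $t$:
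$$t^{-1}zt=strt,\qquad t^{-1}w^{-1}t\in(r^\bullet t^{-1}s^\bullet t)^*.$$
These two elements generate a group containing $t^{-1}Ht$, as required.
\end{proof}

\begin{thebibliography}{MP}

\bibitem[AS]{AS} K.~I.~Appel and P.~E.~Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. \textbf{72} (1983), 201--220.

\bibitem[BS]{BS} G.~T.~Barkley and D.~E.~Speyer, \emph{Combinatorial descriptions of biclosed sets in affine type}, arXiv:2207.05998.

\bibitem[B]{B} M.~R.~Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CD]{CD} R.~Charney and M.~W.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

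\bibitem[C]{C} J.~Crisp, \emph{Automorphisms and abstract commensurators of $2$-dimensional Artin groups}, Geom. Topol. \textbf{9} (2005), 1381--1441.

\bibitem[G]{G} L.~Glass, \emph{A combinatorial analog of the Poincar\'e index theorem}, J. Combin. Theory Ser.~B \textbf{15} (1973), 264--268.

\bibitem[HO]{HO} J.~Huang and D.~Osajda, \emph{Quasi-Euclidean tilings over $2$-dimensional Artin groups and their applications}, arXiv:1711.00122.

\bibitem[L]{L} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem[MP]{MP} A.~Martin and P.~Przytycki, \emph{Abelian subgroups of two-dimensional Artin groups}, arXiv:2007.08288.

\bibitem[V]{V} N.~Vaskou, \emph{The isomorphism problem for large-type Artin groups}, arXiv:2201.08329.

\end{thebibliography}

\end{document}
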